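\documentclass[10pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[hmargin=3cm,vmargin=3.5cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cV}{\mathcal V}
\newcommand{\bU}{\mathbf U}
\newcommand{\bu}{\mathbf u}
\newcommand{\bz}{\mathbf z}
\newcommand{\by}{\mathbf y}
\newcommand{\bn}{\mathbf n}
\newcommand{\bt}{\mathbf t}
\newcommand{\be}{\mathbf e_3}
\newcommand{\bff}{\mathbf f}
\newcommand{\bphi}{\boldsymbol\phi}
\DeclareMathOperator{\di}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{A Short Proof of Semigroup Well-posedness for a Compressible\\ Flow-Plate Interaction with Non-dissipative Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
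\maketitle

\begin{abstract}
We consider a viscous, compressible fluid, linearized about an ambient flow $\bU$ and coupled to a clamped plate through the material derivative $w_t+\bU\cdot\nabla w$ of the deflection. Avalos, Geredeli and Webster proved that this system generates a $C_0$-semigroup on the finite energy space. We give a short, self-contained proof of their theorem. We subtract an explicit extension of $\bU\cdot\nabla w$ from the fluid velocity and leave the plate velocity alone. In the resulting norm, one inequality yields both dissipativity and, through a single application of the Lax-Milgram Theorem, maximality. No flux multiplier, elliptic regularity or auxiliary fluid boundary value problem is needed.
\end{abstract}

\section{Introduction}

A gas streaming past a flexible panel responds to the slope of the panel as well as to its velocity. In linearized models of aeroelasticity, the normal velocity of the gas is therefore matched with $w_t+\bU\cdot\nabla w$, where $w$ is the deflection and $\bU$ is the ambient flow. The second term spoils the energy balance. The fluid stress does work against $\bU\cdot\nabla w$ on the interface, and this work is not controlled by the energy or by the viscous dissipation.

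For a viscous, compressible fluid, Avalos, Geredeli and Webster \cite{AGW2} showed that the coupled problem is nevertheless well-posed. The purpose of this paper is to give a simpler proof of their result, for the same operator and the same domain.

The argument rests on one observation. Let $Lw$ be a vector field in the fluid domain whose normal trace is $\bU\cdot\nabla w$ on the plate and zero elsewhere. Then $\bz=\bu-Lw$ has normal trace $w_t$. Testing the fluid equation with $\bz$ and the plate equation with $w_t$ cancels the interface terms exactly. The only delicate term left is the interior one, $(Lw_t,\bz)$. In it, the derivative falling on $w_t$ is horizontal, so it can be moved onto $\bz$, where viscosity absorbs it.

\subsection{Notation}
Points of $\R^3$ are written $(x',x_3)$, and $\be=[0,0,1]$. The $L^2(D)$ inner product and norm are $(\cdot,\cdot)_D$ and $\|\cdot\|_D$. We omit the subscript when $D$ is the fluid domain $\cO$, and write $\|\cdot\|_1$ for the $H^1(\cO)$ norm. The duality between $\mathbf H^{-1/2}(\partial\cO)$ and $\mathbf H^{1/2}(\partial\cO)$ is $\langle\cdot,\cdot\rangle$. Functions are real-valued; the complex case follows by complexification. Constants $c,C>0$ depend only on the geometry and the coefficients.

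\section{Flow and Interface Geometry}

The setting is that of \cite{AGW2}, where the model is derived. The fluid fills a bounded, convex, open set $\cO\subset\{x_3<0\}$, whose boundary is therefore Lipschitz, with outward unit normal $\bn$. We have $\partial\cO=\overline S\cup\overline\Omega$, with $S\cap\Omega=\emptyset$. The wall $S$ is rigid. The plate $\Omega$ is a domain of class $C^2$ in the plane $\{x_3=0\}$, and $\bn=\be$ on it. For a function $\varphi$ on $\Omega$, we denote by $\varphi_{ext}$ its extension by zero to $\partial\cO$. Put
\[
\mathbf V_0=\{\bphi\in\mathbf H^1(\cO):\bphi\cdot\bn=0\text{ on }\partial\cO\},\qquad
TH^{1/2}(\partial\cO)=\{\boldsymbol\tau\in\mathbf H^{1/2}(\partial\cO):\boldsymbol\tau\cdot\bn=0\}.
\]
By the trace theorem, the second space consists exactly of the traces of the first. The ambient flow satisfies
\begin{equation}\label{hyp}
\bU\in\mathbf V_0\cap\mathbf H^3(\cO),\qquad \bU|_\Omega\in C^2(\overline\Omega).
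\end{equation}
In particular $U_3=0$ on $\Omega$, and there $\bU\cdot\nabla w=U_1\partial_1w+U_2\partial_2w$. By Sobolev extension and embedding, we may regard $\bU$ as a compactly supported $C^1$ field on $\R^3$.

\section{The Flow-Structure PDE Model}

Fix $\nu>0$, $\lambda\ge0$ and $\eta>0$. Let $\epsilon(\bu)$ be the symmetric part of $\nabla\bu$, and let $\sigma(\bu)=2\nu\epsilon(\bu)+\lambda(\di\bu)I_3$. For $t>0$, the pressure $p$, velocity $\bu$ and deflection $w$ satisfy
\begin{align}
&\begin{cases}
p_t+\bU\cdot\nabla p+\di\bu=0&\text{in }\cO,\\
\bu_t+\bU\cdot\nabla\bu-\di\sigma(\bu)+\eta\bu+\nabla p=0&\text{in }\cO,\\
[\sigma(\bu)\bn-p\bn]\cdot\boldsymbol\tau=0&\text{on }\partial\cO,\text{ for tangential }\boldsymbol\tau,\\
\bu\cdot\bn=(w_t+\bU\cdot\nabla w)_{ext}&\text{on }\partial\cO,
\end{cases}\label{fluid}\\
&\begin{cases}
w_{tt}+\Delta^2w+[2\nu\partial_3u_3+\lambda\di\bu-p]_\Omega=0&\text{in }\Omega,\\
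w=0,\quad\nabla w=0&\text{on }\partial\Omega,
\end{cases}\label{plate}\\
&\ \ [p,\bu,w,w_t]\big|_{t=0}=\by_0.\label{data}
\end{align}

\section{Previous Literature and Present Approach}

Chueshov \cite{Chu} treated $\bU=\mathbf 0$ by a Galerkin method. Avalos, Geredeli and Webster first allowed $\bU\ne\mathbf 0$ in the interior equations only \cite{AGW1}, and then in the interface condition as well \cite{AGW2}. Their proof in \cite{AGW2} has two parts.
\begin{itemize}
\item For dissipativity, the energy norm is modified, in the spirit of \cite{Web}. The velocities $\bu$ and $w_t$ are replaced by
\[
\bu-\alpha D(\mathbf g\cdot\nabla w)\be\qquad\text{and}\qquad w_t+(\bU-\alpha\mathbf g)\cdot\nabla w,
\]
where $D$ is harmonic extension, $\mathbf g$ extends the normal to $\partial\Omega$, and $\alpha$ is large. This calls for a flux multiplier identity for $\Delta^2$ with a signed boundary term. It also calls for a bound on $D$ for $H^{-1/2}$ data, drawn from $H^2$ regularity on convex domains.
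\item For maximality, a static fluid problem is solved first, using \cite{AGW1,dV}. Its solution maps are inserted into the plate equation, and a separate series of estimates shows that the resulting form is coercive.
\end{itemize}
Geredeli \cite{G1,G2} later obtained bounded semigroups for variants of the model, on a subspace of codimension one, for small but less regular $\bU$. Her inner product keeps both modifications above and adds further multipliers; maximality is proved in \cite{G1} through the adjoint.

From \cite{AGW2} we retain the Lumer-Phillips framework, and the idea of correcting $\bu$ by an extension whose time derivative is absorbed by viscosity. We make three changes. First, we extend $\bU\cdot\nabla w$ itself. Formally this replaces $\alpha\mathbf g$ by $\bU|_\Omega$, and the flux multiplier disappears. Second, we extend along the rays of a cone, so that the required bound is an integration by parts. Third, we solve for the two velocities together, so that coercivity is the dissipativity inequality over again.

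Pairs of test functions matched at the interface are a standard device in fluid-structure problems; see, e.g., \cite{Chu}. The facts we need about $\bU\cdot\nabla$ are classical on smooth domains \cite{Bar,LP}. We prove them for $\cO$ by the usual method of characteristics (compare \cite{Pan} for $\R^n$). Otherwise we use only textbook results: basic Sobolev theory, Korn's inequality, the Lax-Milgram Theorem and elementary semigroup theory.

\section{Functional Setup and the Main Result}

The finite energy space is
\[
\cH=L^2(\cO)\times\mathbf L^2(\cO)\times H^2_0(\Omega)\times L^2(\Omega),
\]
and the standard norm of $\by=[p,\bu,w,v]$ is given by
$\|\by\|^2_{\rm stand}=\|p\|^2+\|\bu\|^2+\|\Delta w\|_\Omega^2+\|v\|_\Omega^2$.

For $p\in L^2(\cO)$, the expression $\bU\cdot\nabla p$ means the distribution $\di(p\bU)-p\di\bU$. If, in addition, $\bu\in\mathbf H^1(\cO)$ and $\di\sigma(\bu)-\nabla p\in\mathbf L^2(\cO)$, the traction $\bt=\sigma(\bu)\bn-p\bn\in\mathbf H^{-1/2}(\partial\cO)$ is defined by Green's formula
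\begin{equation}\label{green}
\langle\bt,\bphi\rangle=(\di\sigma(\bu)-\nabla p,\bphi)+(\sigma(\bu),\epsilon(\bphi))-(p,\di\bphi),\qquad\bphi\in\mathbf H^1(\cO).
\end{equation}
The bracket in \eqref{plate} is the normal component of $\bt$ on $\Omega$, that is, the distribution $N:\psi\mapsto\langle\bt,\psi_{ext}\be\rangle$. The problem \eqref{fluid}--\eqref{data} then reads $\by'=\cA\by$, $\by(0)=\by_0$, where
\[
\cA\begin{bmatrix}p\\ \bu\\ w\\ v\end{bmatrix}
=\begin{bmatrix}-\bU\cdot\nabla p-\di\bu\\ \di\sigma(\bu)-\nabla p-\eta\bu-\bU\cdot\nabla\bu\\ v\\ -\Delta^2w-N\end{bmatrix}.
\]
As in \cite{AGW2}, $D(\cA)$ is the set of $[p,\bu,w,v]\in L^2(\cO)\times\mathbf H^1(\cO)\times H_0^2(\Omega)\times H_0^2(\Omega)$ such that
\begin{enumerate}
\item[(A.i)] $\bU\cdot\nabla p\in L^2(\cO)$;
\item[(A.ii)] $\di\sigma(\bu)-\nabla p\in\mathbf L^2(\cO)$;
\item[(A.iii)] $\Delta^2w+N\in L^2(\Omega)$;
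\item[(A.iv)] $\langle\bt,\boldsymbol\tau\rangle=0$ for all $\boldsymbol\tau\in TH^{1/2}(\partial\cO)$;
\item[(A.v)] $\bu$ is the sum of an element of $\mathbf V_0$ and an $\mathbf H^1(\cO)$ field with trace $(v+\bU\cdot\nabla w)_{ext}\be$.
\end{enumerate}

\begin{theorem}[\cite{AGW2}]\label{main}
Assume \eqref{hyp}. Then $\cA$ generates a $C_0$-semigroup on $\cH$, so that \eqref{fluid}--\eqref{data} is well-posed. The solution $[p,\bu,w,w_t]=e^{\cA t}\by_0$ belongs to
\begin{enumerate}
\item[(i)] $C([0,\infty);D(\cA))\cap C^1([0,\infty);\cH)$, if $\by_0\in D(\cA)$;
\item[(ii)] $C([0,\infty);\cH)$, if $\by_0\in\cH$.
\end{enumerate}
Moreover, for a Hilbert norm on $\cH$ equivalent to the standard one, and for $\varepsilon>0$ sufficiently large,
\begin{equation}\label{growth}
\|e^{\cA t}\|_{\mathcal L(\cH)}\le e^{Kt}\quad(t>0),\qquad K=\tfrac12\|\di\bU\|_{L^\infty(\cO)}+\varepsilon.
\end{equation}
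\end{theorem}

\begin{remark}
The proof uses only that $\bU$ is $C^1$ and tangent to $\partial\cO$. It needs neither the second condition in \eqref{hyp} nor the $C^2$ regularity of $\partial\Omega$.
\end{remark}

\begin{remark}
Here, as in \cite{AGW2}, the norm in \eqref{growth} is constructed in the proof. Ours is \eqref{norm}, which differs from theirs. Passing to any other equivalent norm costs a constant factor in \eqref{growth}.

Some renorming is unavoidable when $\bU|_\Omega\not\equiv\mathbf 0$. Indeed, choose $w\in C_c^\infty(\Omega)$ with $v=-\bU\cdot\nabla w\ne0$, extend $v$ by zero to $\R^2$, and put $p_k=ke^{k^2x_3}v(x')$. The states $\by_k=[p_k,\mathbf 0,w,v]$ lie in $D(\cA)$ and are bounded in $\cH$, while
\[
(\cA\by_k,\by_k)_{\rm stand}=\tfrac12(p_k\di\bU,p_k)+k\|v\|_\Omega^2\to\infty .
\]
So \eqref{growth} fails in the standard norm for every $K$.
\end{remark}

\section{The Proof of Theorem \ref{main}}

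We use the Lumer-Phillips Theorem in the following form \cite[Chapter 1, Theorems 4.3 and 4.6]{Pazy}. If a linear operator $B$ in a Hilbert space satisfies $(By,y)\le0$ on its domain, and $\mu-B$ is onto for some $\mu>0$, then $B$ is densely defined and generates a contraction semigroup. We will apply this to $B=\cA-K$.

\subsection{Inner Product and Induced Norm}

After a horizontal translation, $\cO$ contains a point $(0,0,-d)$ with $d>0$. By convexity, the map
\[
P(x',s)=(sx',\,d(s-1)),\qquad x'\in\Omega,\quad0<s<1,
\]
parametrizes a cone $\mathcal C\subset\cO$ with base $\Omega$. Its Jacobian is $d\,s^2$. For a function $\varphi$ on $\Omega$, define $E\varphi$ by
\[
(E\varphi)(P(x',s))=s\,\varphi(x'),\qquad E\varphi=0\ \text{ in }\cO\setminus\mathcal C.
\]
For $w\in H_0^2(\Omega)$, set
\[
Lw=E(\bU\cdot\nabla w)\,\be .
\]

\begin{lemma}\label{lift}
The map $E:H^1_0(\Omega)\to H^1(\cO)$ is bounded, and $E\varphi$ has trace $\varphi_{ext}$. Moreover, for $w,v\in H_0^2(\Omega)$ and $\bz\in\mathbf H^1(\cO)$,
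\begin{equation}\label{Lbounds}
\|Lw\|_1\le C\|\Delta w\|_\Omega,\qquad |(Lv,\bz)|\le C\|v\|_\Omega\|\bz\|_1 .
\end{equation}
\end{lemma}

\begin{proof}
For $\varphi\in C_c^\infty(\Omega)$, the function $E\varphi$ is Lipschitz, with boundary values $\varphi_{ext}$. Its gradient at $P(x',s)$ is $[\nabla\varphi,\ (\varphi-x'\cdot\nabla\varphi)/d\,]$, evaluated at $x'$. The assertions on $E$ follow by density. They give the first bound, since $w\mapsto\bU\cdot\nabla w$ is bounded from $H_0^2(\Omega)$ to $H^1_0(\Omega)$.

For the second bound we may take $\bz$ smooth. Put
\[
\zeta(x')=d\int_0^1s^3z_3(P(x',s))\,\mathrm ds .
\]
Differentiation under the integral and the Cauchy-Schwarz inequality give $\|\zeta\|^2_{H^1(\Omega)}\le d\,\|\bz\|_1^2$. Changing variables, and then integrating by parts in $\Omega$, we find
\[
(Lv,\bz)=(\bU\cdot\nabla v,\zeta)_\Omega=-\big(v,\ \partial_1(U_1\zeta)+\partial_2(U_2\zeta)\big)_\Omega .\qedhere
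\]
\end{proof}

From now on, for any state $\by=[p,\bu,w,v]$ we write $\bz=\bu-Lw$, and likewise $\tilde\bz=\tilde\bu-L\tilde w$ for a state $\tilde\by$. We equip $\cH$ with the Hilbert norm
\begin{equation}\label{norm}
\|\by\|_\cH^2=\|p\|^2+\|\bz\|^2+\|\Delta w\|_\Omega^2+\|v\|_\Omega^2 .
\end{equation}
By \eqref{Lbounds}, it is equivalent to the standard norm. By Lemma \ref{lift}, condition (A.v) says exactly that $[\bz,v]$ lies in the closed subspace
\[
W=\{[\bphi,\psi]\in\mathbf H^1(\cO)\times H_0^2(\Omega):\ \bphi-(E\psi)\be\in\mathbf V_0\}.
\]

\subsection{Dissipativity}

\subsubsection{The Transport Operator}

Let $Tp=\bU\cdot\nabla p$, with $D(T)=\{p\in L^2(\cO):\bU\cdot\nabla p\in L^2(\cO)\}$. This operator is closed.

\begin{lemma}\label{transport}
For all large $\xi$, the operator $\xi+T:D(T)\to L^2(\cO)$ has a bounded inverse. Also,
\begin{equation}\label{skew}
(Tp,p)=-\tfrac12(p\di\bU,p),\qquad p\in D(T).
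\end{equation}
\end{lemma}

\begin{proof}
{\bf Step 1.} The flow $\Phi_t$ of $\bU$ preserves $\cO$. To see this, let $0\le\varphi\in C_c^1(\R^3\setminus\overline\cO)$ and $m(t)=\int_\cO\varphi\circ\Phi_t$. Since $\bU\cdot\bn=0$,
\[
m'(t)=\int_\cO\bU\cdot\nabla(\varphi\circ\Phi_t)=-\int_\cO(\varphi\circ\Phi_t)\di\bU .
\]
Thus $|m'|\le Cm$ and $m(0)=0$, so $m\equiv0$. As $\varphi$ is arbitrary, the open set $\Phi_t(\cO)$ lies in $\overline\cO$, and hence in $\cO$. This holds for every real $t$.

{\bf Step 2.} Consequently $p\mapsto p\circ\Phi_t$ is a $C_0$-group on $L^2(\cO)$ that preserves $C_c^1(\cO)$. Its generator $T_0$ agrees with $T$ on that space. A dense, invariant subspace of the domain of a generator is a core \cite[Proposition II.1.7]{EN}. Hence $T_0\subset T$, and \eqref{skew} extends from $C^1_c(\cO)$ to $D(T_0)$. Both $-T_0$ and the bounded perturbation $T_0+\di\bU$ are generators \cite[Theorem III.1.3]{EN}. So $\xi+T_0$ and $\xi-T_0-\di\bU$ are boundedly invertible for large $\xi$.

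It remains to show that $T=T_0$. Since $\xi+T_0$ is onto, it suffices that $\xi+T$ be injective. If $(\xi+T)q=0$, then $q$ is orthogonal to $(\xi-T_0-\di\bU)C_c^1(\cO)$, by the definition of $T$. This space is dense, so $q=0$.
\end{proof}

\subsubsection{The Weak Form of $\cA$}

Let $\cV=\{\by\in\cH:\ p\in D(T),\ [\bz,v]\in W\}$. Then $D(\cA)$ consists of those $\by\in\cV$ that satisfy (A.ii)--(A.iv). Put
\[
a(\bu,\bphi)=(\sigma(\bu),\epsilon(\bphi))+\eta(\bu,\bphi)+(\bU\cdot\nabla\bu,\bphi).
\]

\begin{lemma}\label{weak}
Let $\by\in\cV$ and $\bff=[f_1,\bff_2,f_3,f_4]\in\cH$. Then $\by\in D(\cA)$ and $\cA\by=\bff$ if and only if
\begin{equation}\label{rows}
f_1=-Tp-\di\bu,\qquad f_3=v,
\end{equation}
and, for all $[\bphi,\psi]\in W$,
\begin{equation}\label{momentum}
(\bff_2,\bphi)+(f_4,\psi)_\Omega+a(\bu,\bphi)-(p,\di\bphi)+(\Delta w,\Delta\psi)_\Omega=0 .
\end{equation}
\end{lemma}

\begin{proof}
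The equations \eqref{rows} are the first and third rows of $\cA\by=\bff$. For $\psi=0$ and $\bphi\in C_c^\infty(\cO)^3$, equation \eqref{momentum} is equivalent to (A.ii) together with the second row. Once these hold, \eqref{green} turns \eqref{momentum} into
\[
\langle\bt,\bphi\rangle+(f_4,\psi)_\Omega+(\Delta w,\Delta\psi)_\Omega=0 .
\]
Now $W$ is spanned by the pairs $[\bphi,0]$ with $\bphi\in\mathbf V_0$ and the pairs $[(E\psi)\be,\psi]$ with $\psi\in H_0^2(\Omega)$. On the former, this identity is (A.iv). On the latter, it says that $f_4=-\Delta^2w-N$, which is (A.iii) together with the fourth row.
\end{proof}

For $\by,\tilde\by\in\cV$, define
\begin{align*}
b(\by,\tilde\by)={}&(Tp+\di\bu,\tilde p)+(Lv,\tilde\bz)-(\Delta v,\Delta\tilde w)_\Omega\\
&+a(\bu,\tilde\bz)-(p,\di\tilde\bz)+(\Delta w,\Delta\tilde v)_\Omega .
\end{align*}
If \eqref{rows} holds, the first line equals $-(f_1,\tilde p)+(Lf_3,\tilde\bz)-(\Delta f_3,\Delta\tilde w)_\Omega$. By \eqref{norm}, equation \eqref{momentum} for the pair $[\bphi,\psi]=[\tilde\bz,\tilde v]$ is then the same as
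\begin{equation}\label{form}
(\bff,\tilde\by)_\cH+b(\by,\tilde\by)=0 .
\end{equation}
In particular, $(\cA\by,\by)_\cH=-b(\by,\by)$ for $\by\in D(\cA)$.

\subsubsection{The Energy Inequality}

Let $\by\in\cV$. In $b(\by,\by)$ the two plate terms cancel, and $\bu=\bz+Lw$ gives
\[
b(\by,\by)=(Tp,p)+a(\bz,\bz)+(\di Lw,p)+a(Lw,\bz)+(Lv,\bz).
\]
Put $\kappa=\frac12\|\di\bU\|_{L^\infty(\cO)}$. We apply \eqref{skew} to $p$ and to the components of $\bz$. We also use Korn's inequality $\|\bz\|_1\le C(\|\epsilon(\bz)\|+\|\bz\|)$, valid on bounded Lipschitz domains \cite[Chapter 10]{Mc}. For some $c>0$, these give
\[
(Tp,p)+a(\bz,\bz)\ge2c\|\bz\|_1^2-\kappa\|\by\|_\cH^2 .
\]
By \eqref{Lbounds}, the other three terms are bounded in absolute value by
\[
C\|\Delta w\|_\Omega\|p\|+C\big(\|\Delta w\|_\Omega+\|v\|_\Omega\big)\|\bz\|_1\le c\|\bz\|_1^2+\varepsilon\|\by\|_\cH^2
\]
for every sufficiently large $\varepsilon$. With $K=\kappa+\varepsilon$, we conclude that
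\begin{equation}\label{energy}
b(\by,\by)+K\|\by\|_\cH^2\ge c\|\bz\|_1^2\qquad\text{for all }\by\in\cV .
\end{equation}
In particular, $\cA-K$ is dissipative.

\subsection{Maximality}

Fix $\xi>K$ large enough for Lemma \ref{transport}, and let $\by^*=[p^*,\bu^*,w^*,v^*]\in\cH$. We seek $\by\in D(\cA)$ with $\cA\by=\bff$, where $\bff=\xi\by-\by^*$.

Take $X=[\bz,v]\in W$ as the unknown. Each $X$ determines exactly one $\by\in\cV$ satisfying \eqref{rows}, namely the one with
\[
w=\xi^{-1}(v+w^*),\qquad\bu=\bz+Lw,\qquad p=(\xi+T)^{-1}(p^*-\di\bu).
\]
Write it as $\by=\Lambda X+\bar\by$. Here $\Lambda X$ is given by these formulas with $\by^*=0$, and $\bar\by$ by these formulas with $X=0$. The linear map $\Lambda$ is bounded from $W$ to $D(T)\times\mathbf H^1(\cO)\times H_0^2(\Omega)\times H_0^2(\Omega)$, where $D(T)$ carries the graph norm. The form $b_\xi=b+\xi(\cdot,\cdot)_\cH$ is continuous for this product norm, so $b_\xi(\Lambda X,\Lambda\tilde X)$ is continuous on $W\times W$. It is also coercive. Indeed, the displacement component of $\Lambda X$ is $v/\xi$, so \eqref{energy} yields
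\[
b_\xi(\Lambda X,\Lambda X)\ge c\|\bz\|_1^2+(\xi-K)\|\Lambda X\|_\cH^2\ge c\|\bz\|_1^2+\frac{\xi-K}{\xi^2}\|\Delta v\|_\Omega^2 .
\]
The Lax-Milgram Theorem now provides $X\in W$ with
\[
b_\xi(\Lambda X,\Lambda\tilde X)=(\by^*,\Lambda\tilde X)_\cH-b_\xi(\bar\by,\Lambda\tilde X)\qquad\text{for all }\tilde X\in W .
\]
For $\by=\Lambda X+\bar\by$, this is \eqref{form} with $\tilde\by=\Lambda\tilde X$. Since $[\tilde\bz,\tilde v]=\tilde X$ ranges over all of $W$, equation \eqref{momentum} holds. By Lemma \ref{weak}, $\by\in D(\cA)$ and $(\xi-\cA)\by=\by^*$.

Thus $\cA-K$ generates a contraction semigroup in the norm \eqref{norm}. Multiplying it by $e^{Kt}$ gives the semigroup generated by $\cA$, together with \eqref{growth}. Assertions (i) and (ii) hold for every $C_0$-semigroup \cite[Chapter 1, Section 2]{Pazy}. This proves Theorem \ref{main}.\qed

\end{document}
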